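\documentclass[12pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\gchi}{\chi_{\mathrm{game}}}
\newcommand{\gcol}{\mathrm{col}_{\mathrm{game}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the game chromatic number of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob take turns properly colouring the vertices of a graph. Alice wants the colouring to be completed, and Bob wants to prevent this. How many colours does Alice need on a surface of Euler genus $g$? Complete graphs require about $\sqrt{6g}$ colours, the Heawood number, while Kierstead proved in 2000 that about $\sqrt{27g}$ suffice on orientable surfaces.
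We close this gap asymptotically by showing that the game chromatic number of a surface exceeds its Heawood number by at most $O(\log g)$.
We also determine the game colouring number of every surface up to an additive constant: it is $\sqrt{8g}+O(1)$. In particular, the marking game, which is the usual source of upper bounds, cannot give the right answer for the colouring game.
Along the way, we prove that a graph with game chromatic number $k$ has at least $\binom k2$ edges, which is tight.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and surfaces are compact, connected and without boundary. The {\bf Euler genus} of the sphere with $h$ handles is $2h$, and that of the sphere with $h$ cross-caps is $h$. Throughout, $g$ is a positive integer, and a graph {\bf has Euler genus at most $g$} if it can be drawn without crossings on a surface of Euler genus at most $g$. This property is inherited by minors. We use Euler's Formula through the following standard consequence.

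\begin{theorem}\label{thm:euler}
A graph on $n$ vertices with Euler genus at most $g$ has at most $3n+3g$ edges, and at most $2n+2g$ edges if it is bipartite.
\end{theorem}

The {\bf Heawood number} is
\[
H(g)=\left\lfloor \frac{7+\sqrt{24g+1}}{2}\right\rfloor=\sqrt{6g}+O(1).
\]
Heawood~\cite{Hea} proved that graphs of Euler genus at most $g$ are $H(g)$-colourable. The Map Colour Theorem says that this is best possible, with a single exception.

\begin{theorem}[Ringel and Youngs, see~\cite{Rin}]\label{thm:RY}
The complete graph on $H(g)$ vertices embeds on every surface of Euler genus $g$ other than the Klein bottle.
\end{theorem}

This paper is about what remains of Heawood's bound when half of the colouring is done by an opponent. In the {\bf colouring game} on a graph $G$ with $k$ colours, Alice and Bob move alternately, Alice first. A move gives an uncoloured vertex a {\bf legal} colour, that is, one which appears on none of its neighbours. Alice wins if all vertices get coloured, and Bob wins if some uncoloured vertex is left with no legal colour. The {\bf game chromatic number} $\gchi(G)$ is the least $k$ for which Alice has a winning strategy. The game was invented for maps by Brams and rediscovered by Bodlaender~\cite{Bod}; see~\cite{BGKZ} for its history.

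Most known upper bounds come from a game without colours. In the {\bf marking game}, the players alternately mark a previously unmarked vertex, Alice first, until none is left. The {\bf game colouring number} $\gcol(G)$, named by Zhu~\cite{Zhu99}, is the least $k$ such that Alice can ensure that each vertex has fewer than $k$ neighbours marked before it. Clearly
\[
\chi(G)\leq \gchi(G)\leq \gcol(G).
\]
For a surface $\Sigma$, we write $\gchi(\Sigma)$ and $\gcol(\Sigma)$ for the maxima of these parameters over the graphs that embed on $\Sigma$.

It is not obvious that these maxima exist, because degeneracy, on which Heawood's proof rests, does not bound the game chromatic number. Kierstead and Trotter~\cite{KT} proved that planar graphs have game chromatic number at most $33$. This was lowered to $19$ by Zhu~\cite{Zhu99}, to $18$ by Kierstead~\cite{Kie}, and to $17$ by Zhu~\cite{Zhu08}. For the sphere with $h\geq1$ handles, Zhu~\cite{Zhu00} and Kierstead~\cite{Kie} obtained respectively
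\[
\gcol(\Sigma)\leq \frac{3\sqrt{1+48h}+23}{2}
\qquad\mbox{and}\qquad
\gcol(\Sigma)\leq \frac{3\sqrt{73+96h}+41}{4}.
\]
With Theorem~\ref{thm:RY}, this shows that both parameters have order $\sqrt g$, but it leaves a factor of $3/\sqrt2$ between the lower and upper bounds. To our knowledge, Kierstead's bound is the best one available for large genus, for either parameter.

We determine the asymptotic value of both parameters, for orientable and non-orientable surfaces alike. For the colouring game, the Heawood number is the right answer up to a logarithmic term.

\begin{theorem}\label{thm:main-chi}
There is a constant $A$ such that every surface $\Sigma$ of Euler genus $g\geq1$, other than the Klein bottle, satisfies
\[
H(g)\leq \gchi(\Sigma)\leq H(g)+A\ln(2g).
\]
\end{theorem}

For the marking game, complete graphs are not extremal.

\begin{theorem}\label{thm:main-col}
There is a constant $B$ such that every surface $\Sigma$ of Euler genus $g\geq1$ satisfies
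\[
\sqrt{8g}-4\leq \gcol(\Sigma)\leq \sqrt{8g}+B.
\]
\end{theorem}

Thus $\gcol(\Sigma)/\gchi(\Sigma)$ tends to $2/\sqrt3$ as the genus grows. Table~\ref{tab} compares the leading terms.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & $\gchi(\Sigma)$ & $\gcol(\Sigma)$\\
\hline\hline
Lower bound from complete graphs & $\sqrt{6g}$ & $\sqrt{6g}$\\
\hline
Upper bound of Zhu~\cite{Zhu00} (orientable) & $\sqrt{54g}$ & $\sqrt{54g}$\\
\hline
Upper bound of Kierstead~\cite{Kie} (orientable) & $\sqrt{27g}$ & $\sqrt{27g}$\\
\hline
True value (Theorems~\ref{thm:main-chi} and~\ref{thm:main-col}) & $\sqrt{6g}$ & $\sqrt{8g}$\\
\hline
\end{tabular}
\caption{Leading terms for a surface of Euler genus $g$.}\label{tab}
\end{table}

Theorem~\ref{thm:main-chi} starts from a statement about edges. A $k$-chromatic graph has at least $\binom k2$ edges, and we show in Corollary~\ref{cor:edges} that the same holds for the game chromatic number. Alice's strategy is to copy Bob's colours. Either each new colour removes many edges from the uncoloured graph, or all vertices of large degree lie in one neighbourhood, which she can colour quickly.

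An embedded graph may have arbitrarily many edges and vertices of large degree, so on a surface Alice applies this strategy to the $8$-core of the uncoloured graph. Euler's Formula limits the number of edges that can be removed from the successive cores (Lemma~\ref{lem:count}), and the edges outside the core cost only $O(\log g)$ colours (Lemma~\ref{lem:end}).

\section{Preliminaries}

For disjoint vertex sets $X$ and $Y$, we write $e(X)$ for the number of edges with both ends in $X$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. The neighbourhood of $v$ is $N(v)$.

\subsection{Cores}

The {\bf core} of a graph is its largest vertex set, possibly empty, in which every vertex has at least $8$ neighbours. A vertex outside the core has at most $7$ neighbours in it, and the core of an induced subgraph is contained in the core of the whole graph.

The core is what remains after {\bf peeling}: as long as some unpeeled vertex has at most $7$ unpeeled neighbours, we peel it, and we call these neighbours its {\bf parents}. Every edge that is not contained in the core joins a vertex to one of its parents.

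The next lemma is used in the proofs of both main theorems. The point is that its bound does not involve the sizes of the cores.

\begin{lemma}\label{lem:count}
Let $G$ have Euler genus at most $g$, and let $M=\{x_1,\dots,x_n\}$ be a set of $n$ vertices. Let $C_i$ be the core of $G-\{x_1,\dots,x_{i-1}\}$. Let $F$ be the set of edges that have both ends in $M$ or join some $x_i$ to $C_i$. Then
\[
\sum_{i=1}^n |N(x_i)\cap C_i|\leq |F|\leq 3g+3n.
\]
\end{lemma}

\begin{proof}
The sum counts no edge twice, because $x_i\notin C_j$ for $i<j$. This gives the first inequality.

For $1\leq i\leq n+1$ and $X\subseteq V(G)\setminus M$, set
\[
\psi_i(X)=e(X)+e(X,\{x_i,\dots,x_n\})-3|X|,
\]
and let $\Psi_i$ be the maximum of $\psi_i$. Taking $X=\emptyset$ shows that $\Psi_{n+1}\geq0$.

Let $i\leq n$, let $X$ maximise $\psi_{i+1}$, and set $Y=C_i\setminus(M\cup X)$. Every vertex of $Y$ has at least $7$ neighbours in $C_i\setminus\{x_i\}$, and this set is contained in $X\cup Y\cup\{x_{i+1},\dots,x_n\}$. Hence
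\[
\psi_{i+1}(X\cup Y)\geq \psi_{i+1}(X)+\tfrac72|Y|-3|Y|,
\]
which forces $Y=\emptyset$. So $X$ contains $C_i\setminus M$, and
\[
\Psi_i\geq\psi_i(X)\geq \Psi_{i+1}+|N(x_i)\cap (C_i\setminus M)|.
\]
Summing over $i$, we obtain $|F|\leq e(M)+\Psi_1$. Finally, if $X$ maximises $\psi_1$, then Theorem~\ref{thm:euler} gives $e(M)+\Psi_1=e(M\cup X)-3|X|\leq 3g+3n$.
\end{proof}

\subsection{Removing a largest item}

The following averaging argument is familiar from the Box Game of Chv\'atal and Erd\H{o}s~\cite{CE} and from the work of Dietz and Sleator~\cite{DS}.

\begin{lemma}\label{lem:box}
Consider finitely many items with real values that change over time. At each time $j=1,\dots,t$, an item $v_j$ of largest value $p_j$ among the remaining ones is removed. Other items may be removed in between, and none is added. Suppose that between any two consecutive times the increases of the values add up to at most $\beta$, and that increases occur in at most $n$ of these intervals, where $n\geq1$. Then $p_t\leq p_j+\beta(1+\ln n)$ for every $j\leq t$.
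\end{lemma}

\begin{proof}
Let $\mu_i$ be the average value of $v_i,\dots,v_t$ at time $i$, and let $\beta_i$ be the total increase between times $i-1$ and $i$. At time $i-1$, the item $v_{i-1}$ is the largest of $v_{i-1},\dots,v_t$, so the others have average at most $\mu_{i-1}$. Therefore $\mu_i\leq\mu_{i-1}+\beta_i/(t-i+1)$. Since $\mu_j\leq p_j$ and $\mu_t=p_t$, the difference $p_t-p_j$ is at most $\beta$ times a sum of at most $n$ distinct unit fractions.
\end{proof}

\subsection{Playing outside the core}

Given a linear order on the vertices of a graph, let $S(v)$ be the set of vertices $u$ earlier than $v$ such that $u$ is adjacent to $v$, or $u$ and $v$ have a common neighbour later than $v$. Orders in which these sets are small go back to Chen and Schelp~\cite{CS} and to Kierstead and Trotter~\cite{KT}. On a surface, they exist apart from a short initial segment.

\begin{lemma}\label{lem:order}
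Let $G$ have Euler genus at most $g$. There is a linear order on $V(G)$ with an initial segment $U$ of size at most $6g$ such that every $v\notin U$ has at most $14$ earlier neighbours and satisfies $|S(v)|\leq196$.
\end{lemma}

\begin{proof}
We choose the vertices from last to first. Let $R$ be the set of vertices not yet chosen. By induction, each chosen vertex has at most $14$ neighbours in $R$. If $|R|\leq 6g$, we set $U=R$ and order it arbitrarily. Assume that $|R|>6g$.

Let $\Gamma$ be the simple graph obtained from $G[R]$ as follows: for each chosen vertex with exactly two neighbours in $R$, join these two neighbours. It is a minor of $G$, so its average degree is at most $7$ by Theorem~\ref{thm:euler}. Let $Z$ be the set of chosen vertices with at least three neighbours in $R$. We have $e(Z,R)\leq 2|R|+2|Z|+2g$ and $3|Z|\leq e(Z,R)$, so $e(Z,R)\leq 6|R|+6g\leq7|R|$.

Hence fewer than half of the vertices of $R$ have degree at least $15$ in $\Gamma$, and fewer than half have at least $15$ neighbours in $Z$. We choose next a vertex $v\in R$ with neither property. It has at most $14$ neighbours in $R$, and $|S(v)|\leq 14+14\cdot13=196$.
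\end{proof}

For the rest of the paper, we set
\[
\Lambda=56+21\ln(6g)\qquad\mbox{and}\qquad L=L(g)=\lceil196\Lambda\rceil+606.
\]
We have not tried to optimise the constants. The next proof combines Lemma~\ref{lem:box} on $U$ with a variant of the activation strategy of Zhu~\cite{Zhu99} and Kierstead~\cite{Kie} on the other vertices.

\begin{lemma}\label{lem:end}
Let $G$ have Euler genus at most $g$, and let $C$ be its core. In the marking game on $G$, whoever starts, Alice can ensure that at all times every unmarked vertex $v$ has at most $L$ marked neighbours $x$ with $\{v,x\}\not\subseteq C$.
\end{lemma}

\begin{proof}
Fix a peeling of $G$. Take the order and the set $U$ of Lemma~\ref{lem:order}, and let $W=V(G)\setminus U$. During the game, a vertex of $W$ may be \emph{reported} once and \emph{activated} once. Each unmarked vertex of $U$ has a \emph{load}, initially $0$. When a vertex of $U$ is marked, the load of each of its unmarked parents in $U$ increases by $1$. When a vertex of $W$ is reported, the load of each of its unmarked neighbours in $U$ increases by $1$.

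Alice's \emph{default move} is to mark an unmarked vertex of $U$ of largest load or, if there is none, the earliest unmarked vertex. She makes the default move if she starts, and whenever Bob marks a vertex of $U$. When Bob marks a vertex of $W$, she puts a token on it. With the token on $y$, she follows the first of these rules that applies.
\begin{enumerate}
\item If $y$ has not been reported and has an unmarked neighbour in $U$, she reports $y$ and makes the default move.
\item If $y$ has not been activated and has an earlier unmarked neighbour in $W$, she activates $y$, moves the token to the earliest such neighbour, and applies the rules again.
\item She marks $y$ if it is unmarked, and makes the default move otherwise.
\end{enumerate}
The token only moves to earlier vertices, so this procedure ends with exactly one move.

We first bound the loads. While $U$ has an unmarked vertex, every report and every move of Bob in $U$ is followed at once by a move of Alice in $U$. So the loads increase by at most $14$ in total before her first move in $U$, and by at most $7+14=21$ from one such move to the next. By Lemma~\ref{lem:box}, each vertex of $U$ that she marks has load at most $14+21(1+\ln(6g))$. Adding $21$ for the increases since her last such move, we see that no unmarked vertex ever has load greater than $\Lambda$.

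Let $v$ be unmarked. In what follows we disregard the vertex that Bob has just marked, if Alice has not yet answered, and add $1$ at the end to account for it.

Suppose that $v\in U$. By Rule~1, every marked neighbour of $v$ in $W$ has been reported, and so has contributed to the load of $v$. A marked neighbour $x\in U$ with $\{v,x\}\not\subseteq C$ is one of the at most $7$ parents of $v$, or has $v$ as a parent and has contributed to its load. The total is at most $\Lambda+7+1\leq L$.

Suppose now that $v\in W$. It has at most $14$ earlier neighbours. Let $x$ be a later marked neighbour. It was not marked by a default move, since $v$ is earlier and unmarked. So the token has visited $x$, and $x$ has been reported or activated.

When such an $x$ is reported, it increases the load of an unmarked vertex of $S(v)\cap U$. This happens at most $196\Lambda$ times. When such an $x$ is activated, the token moves to a neighbour of $x$ that is not later than $v$, hence to a vertex of $S(v)\cup\{v\}$. A vertex receives the token through Rule~2 only while it is unmarked, and therefore at most three times, once for each rule. So at most $3\cdot197=591$ such vertices are activated. The total is at most $14+196\Lambda+591+1\leq L$.
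\end{proof}

\subsection{Copying Bob's colours}

At a given moment of the colouring game, a colour is {\bf fresh} if it has not yet been used. A fresh colour is legal for every uncoloured vertex. If Alice simply rushes to colour a set $X$, the two players may use about $2|X|$ fresh colours before she is done. She can do better when no other vertex has many neighbours in $X$.

\begin{lemma}\label{lem:race}
Suppose that it is Alice's turn. Let $X$ be a set of uncoloured vertices, and let $p\geq0$ be an integer such that every other uncoloured vertex has at most $p$ neighbours in $X$. If at least $|X|+p$ colours are fresh, then Alice can keep playing in $X$ until all of $X$ is coloured, in such a way that at most $|X|+p$ fresh colours are used meanwhile. Each player makes at most $|X|$ moves in that time.
\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$. If Bob has just given a fresh colour to a vertex $u\notin X$, and some uncoloured vertex of $X$ is not adjacent to $u$, then Alice gives that vertex the same colour. In every other case, including her first move, she gives a fresh colour to any uncoloured vertex of $X$.

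At most $|X|$ fresh colours are used on $X$. Any other fresh colour is introduced by Bob on a vertex adjacent to all the uncoloured vertices of $X$. At such a moment their number is between $1$ and $p$, and it decreases before Bob's next move. So this happens at most $p$ times. The same count shows that at most $|X|-1+p$ fresh colours have been used whenever Alice needs a new one, so her moves are possible.
\end{proof}

\section{Game chromatic and game colouring numbers of surfaces}

\subsection{Graphs with few edges}

We first present Alice's strategy in its simplest setting.

\begin{theorem}\label{thm:edges}
If a graph has fewer than $\binom{k+1}{2}$ edges, then Alice wins the colouring game on it with $k$ colours, whoever starts.
\end{theorem}

\begin{proof}
Degrees and neighbourhoods are taken in the graph induced by the uncoloured vertices. Call a position \emph{$\ell$-good} if at least $\ell$ colours are fresh and this graph has fewer than $\binom{\ell+1}2$ edges. We show by induction on $\ell$ that Alice wins from every $\ell$-good position, whoever is to move. There is no $0$-good position. If $\ell\geq1$, then using at most one fresh colour while removing at least $\ell$ edges turns an $\ell$-good position into an $(\ell-1)$-good one.

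Suppose that Alice is to move. If some vertex has degree at least $\ell$, she gives it a fresh colour and wins by induction. Otherwise every vertex has more legal colours than uncoloured neighbours, and she wins however she plays.

Suppose now that Bob moves, and colours a vertex $u$ of degree $d$. If $d\geq\ell$, the position is $(\ell-1)$-good. So assume that $d<\ell$. If some uncoloured vertex $w\notin N(u)$ has degree at least $\ell-d$, then Alice colours $w$. She uses Bob's colour if it was fresh, and a fresh colour otherwise. The position is again $(\ell-1)$-good.

In the remaining case, every uncoloured vertex outside $X=N(u)$ has degree at most $p=\ell-d-1$. These vertices still have at least $\ell$ legal colours, so they will never run out. Since $\ell-1=|X|+p$ colours are still fresh, Lemma~\ref{lem:race} lets Alice get $X$ coloured, and she wins.
\end{proof}

\begin{corollary}\label{cor:edges}
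Every graph with game chromatic number $k$ has at least $\binom k2$ edges.
\end{corollary}

The complete graph on $k$ vertices attains this bound.

\subsection{The colouring game on a surface}

The lower bound of Theorem~\ref{thm:main-chi} follows from Theorem~\ref{thm:RY}. Since $L(g)=O(\ln(2g))$, the upper bound follows from the next result.

\begin{theorem}\label{thm:chi}
Let $G$ have Euler genus at most $g$. For every $k\geq H(g)+L(g)+11$, Alice wins the colouring game on $G$ with $k$ colours, whoever starts.
\end{theorem}

\begin{proof}
Write $H=H(g)$. The \emph{current core} is the core of the graph induced by the uncoloured vertices. For an uncoloured vertex $v$, let $c(v)$ be its number of neighbours in the current core.

Call a position \emph{safe} if every vertex $v$ of the current core has more than $L+c(v)$ legal colours, and every other uncoloured vertex has more than $L$. Alice wins from a safe position. Indeed, if she chooses her vertices by applying Lemma~\ref{lem:end} to the uncoloured graph, and gives them arbitrary legal colours, then every vertex keeps a legal colour until it is coloured. It is therefore enough to reach a safe position.

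Alice keeps a counter $\ell$, initially $H+3$, such that at least $\ell+L+8$ colours are fresh. For as long as possible, she plays so that the game splits into \emph{steps} of the following three kinds. Each value of $c$ is measured just before the vertex concerned is coloured.
\begin{itemize}
\item[(a)] Alice gives a fresh colour to a vertex $v$ with $c(v)\geq\ell$.
\item[(b)] Bob colours a vertex $u$ with $c(u)\geq\ell$.
\item[(c)] Bob colours a vertex $u$ with $c(u)<\ell$, and Alice colours a vertex $w\notin N(u)$ with $c(u)+c(w)\geq\ell$. She uses Bob's colour if it was fresh, and a fresh colour otherwise.
\end{itemize}
A step uses at most one fresh colour, and after each step she decreases $\ell$ by $1$.

We claim that $\ell$ never reaches $6$. Otherwise there would be $H-3$ steps, made of at most $2(H-3)$ moves. Lemma~\ref{lem:count}, applied to these moves, would give
\[
\sum_{i=7}^{H+3} i\leq 3g+6(H-3),
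\]
that is, $(H-2)(H-3)\leq 6g$. But the definition of $H$ gives $2H-5>\sqrt{24g+1}$, and so $(H-2)(H-3)>6g$. This proves the claim.

Hence, unless the whole graph gets coloured first, there comes a moment with $\ell\geq7$ at which the next step cannot be completed. There are two cases.

\medskip
\noindent\underline{Case 1}: Alice is to move and $c(v)<\ell$ for every uncoloured vertex $v$. At least $\ell+L+8$ colours are fresh, so the position is safe.

\medskip
\noindent\underline{Case 2}: Bob has coloured a vertex $u$ with $d=c(u)<\ell$, and there is no vertex $w$ as in (c). Let $C$ be the current core just after this move, and let $X=N(u)\cap C$. Since cores only shrink, $|X|\leq d$. Every uncoloured vertex outside $N(u)$ has at most $\ell-d-1$ neighbours in $C$, and every uncoloured vertex outside $C$ has at most $7$. So every uncoloured vertex outside $X$ has at most $p=\ell-d+6$ neighbours in $X$.

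Let $Q$ be the set of colours that are fresh at this point. We have $|Q|\geq\ell+L+7$ and $|X|+p\leq\ell+6$. Alice gets $X$ coloured by Lemma~\ref{lem:race}, and at least $L+1$ colours remain fresh throughout.

Let us check that the resulting position is safe. Every uncoloured vertex has at least $L+1$ legal colours. Let $v$ belong to the current core, which is now a subset of $C\setminus X$. Then $v\notin N(u)$, so
\[
|N(v)\cap X|+c(v)\leq |N(v)\cap C|\leq \ell-d-1.
\]
A colour of $Q$ has become illegal for $v$ only through a move of Alice in $N(v)\cap X$, or through one of the at most $d$ further moves of Bob. Thus $v$ has at least
\[
\ell+L+7-d-|N(v)\cap X|\geq L+8+c(v)
\]
legal colours, as required.
\end{proof}

\subsection{The marking game on a surface}

Let $J_a$ be the graph obtained from a clique and a stable set, each of size $a$, by adding all edges between them. We need the following special case of a theorem of Ellingham and Stephens on joins of complete graphs with edgeless graphs.

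\begin{theorem}[Ellingham and Stephens~\cite{ES}]\label{thm:ES}
For every even $a\geq2$, the graph $J_a$ embeds on the sphere with $(a-2)^2/4$ handles.
\end{theorem}

\begin{proposition}\label{prop:lower}
Every surface $\Sigma$ of Euler genus $g\geq1$ satisfies $\gcol(\Sigma)\geq\sqrt{8g}-4$.
\end{proposition}

\begin{proof}
Let $a$ be the largest even integer with $a\leq2+\sqrt{2g-2}$. By Theorem~\ref{thm:ES}, $J_a$ embeds on an orientable surface of Euler genus at most $g-1$. Adding handles or cross-caps, we see that it embeds on $\Sigma$.

Bob marks vertices of the stable set for as long as he can. Consider the moment when the last vertex $v$ of the clique is marked. Either the stable set is already exhausted, or Alice has marked the whole clique herself and Bob has marked at least $a-1$ vertices of the stable set. In both cases at least $2a-2$ neighbours of $v$ were marked before it. Hence
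\[
\gcol(J_a)\geq2a-1>2\sqrt{2g-2}-1\geq\sqrt{8g}-4.\qedhere
\]
\end{proof}

We now prove the matching upper bound. To avoid losing a logarithmic term, Alice postpones the use of Lemma~\ref{lem:end} until every vertex has a margin of order $\sqrt g$.

\begin{theorem}\label{thm:col}
If $g$ is sufficiently large, then every graph $G$ of Euler genus at most $g$ satisfies $\gcol(G)\leq\sqrt{8g}+163$.
\end{theorem}

\begin{proof}
Set $K=\sqrt{8g}$. We assume that $K\geq1000$ and $L\leq K/100$.

We peel $G$ before the game begins. After each move we delete the marked vertex and resume the peeling, so that the unmarked, unpeeled vertices always form the core $C$ of the unmarked graph. The parents of a vertex are fixed when it is peeled. A move is \emph{light} if it marks a vertex that has already been peeled.

Let $v$ be unmarked. Its \emph{weight} $w(v)$ is its number of marked neighbours, plus its number of neighbours in $C$ if $v\in C$, or plus its number of unmarked parents if $v\notin C$. Let $h(v)$ be the number of marked vertices that have $v$ as a parent. The \emph{priority} of $v$ is $w(v)+h(v)$.

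An unmarked neighbour of $v$ is either already counted in $w(v)$, or has $v$ as a parent. Moreover, peeling does not increase any weight. Hence $w(v)-h(v)$ never increases. It follows that priorities increase only at light moves, and by at most $14$ in total at each of them.

In the \emph{first phase}, Alice marks a vertex of largest priority, for as long as this priority is at least $0.99K$ on her turn. She then switches for good to the strategy of Lemma~\ref{lem:end} on the unmarked graph. A vertex that is unmarked at the switch has weight less than $0.99K$, so at most $0.99K+L\leq K$ of its neighbours are marked before it. It remains to deal with the vertices marked before the switch.

\medskip
Let $v_1,\dots,v_t$ be the first $t$ vertices that Alice marks in the first phase, and let $p_1,\dots,p_t$ be their priorities when she marks them. Apply Lemma~\ref{lem:count} to the first $2t-1$ moves of the game. Apart from at most $7$ edges to parents, the edges counted in the weight of $v_j$ belong to $F$. An edge is counted for two values of $j$ only if it joins two of $v_1,\dots,v_t$. So the weights add up to at most $3g+6t+\binom t2+7t$. The values $h(v_j)$ add up to at most $14t$, since each marked vertex has at most $7$ parents. Therefore
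\begin{equation}\label{eq:avg}
\frac1t\sum_{j=1}^t p_j\leq f(t)+27,\qquad\mbox{where } f(t)=\frac{3K^2}{8t}+\frac t2.
\end{equation}
We have $f(K/2)=K$ and $f'<-\frac12$ on $[K/2,3K/5]$. Hence
\begin{equation}\label{eq:f}
f(K/2+y)\leq K-y/2\qquad\mbox{for } 0\leq y\leq K/10.
\end{equation}
For $t=\lfloor3K/5\rfloor$, the right-hand side of~\eqref{eq:avg} would be at most $0.95K+28<0.99K$. So Alice makes fewer than $3K/5$ moves in the first phase.

Now let $v$ be unmarked just before Alice marks $v_t$, and suppose that it has $b\geq K$ marked neighbours at that moment. Let $h=h(v)$ and $y=t-K/2$. Since $2t-2$ moves have been made, we have $2t-2\geq b$, and so $0\leq y\leq K/10$. At most $2t-2-b\leq2y$ of these moves marked a non-neighbour of $v$. A light move on a neighbour of $v$ marks a parent of $v$ or a vertex having $v$ as a parent. So there have been at most $2y+h+7$ light moves.

We apply Lemma~\ref{lem:box} to the priorities, with $\beta=28$. For every $j\leq t$, it gives
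\[
b+h\leq p_t\leq p_j+28\bigl(1+\ln(2y+h+7)\bigr).
\]
Average over $j$ and use~\eqref{eq:avg} and~\eqref{eq:f}. With $z=h+y/2$, so that $2y+h\leq4z$, we obtain
\[
b\leq K+55+28\ln(4z+7)-z.
\]
The function $28\ln(4z+7)-z$ is largest when $4z+7=112$, and its value there is less than $106$. Thus $b<K+161$.

A vertex marked before the switch is some $v_t$, or is Bob's answer to some $v_t$. So fewer than $K+162$ of its neighbours are marked before it, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-col}]
The lower bound is Proposition~\ref{prop:lower}, and Theorem~\ref{thm:col} gives the upper bound for all but finitely many $g$. For any $g$, the core $C$ of a graph of Euler genus at most $g$ satisfies $4|C|\leq e(C)\leq3|C|+3g$, so $|C|\leq3g$. Lemma~\ref{lem:end} then gives $\gcol(\Sigma)\leq3g+L(g)+1$. The remaining values of $g$ are therefore covered by enlarging $B$.
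\end{proof}

\section{Concluding remarks}

The logarithmic term in Theorem~\ref{thm:main-chi} comes only from Lemma~\ref{lem:end}. In the marking game we could remove it, because Alice reaches a position in which every vertex has a large margin. In the colouring game her strategy keeps track of fresh colours alone, and there may be only $O(L)$ of them left when she turns to that lemma. Doing better seems to require a careful use of the colours that are no longer fresh.

\begin{problem}
Is there a constant $A'$ such that $\gchi(\Sigma)\leq H(g)+A'$ for every surface $\Sigma$ of Euler genus $g\geq1$?
\end{problem}

Complete graphs are not the only connected graphs that attain the bound of Corollary~\ref{cor:edges}: the path with three edges has game chromatic number $3$.

\begin{problem}
For large $k$, is the complete graph the only connected graph with game chromatic number $k$ and exactly $\binom k2$ edges?
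\end{problem}

\end{document}
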